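\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CUT}{\mathsf{CUT}}
\newcommand{\CROSS}{\mathsf{CROSS}}
\newcommand{\FN}{\mathsf{FindNeighbors}}
\newcommand{\Ex}{\mathbf{E}}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\title{Learning Spanning Forests using $O(n)$ CUT Queries\\ without Graph Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Liao and Chakrabarty: a polynomial time
zero-error algorithm can learn a maximal spanning forest of a non-negatively weighted graph with
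$O(n)$ expected $\CUT$ queries. Their proof relies on Choi's optimal algorithm for reconstructing
weighted graphs. We replace it with two elementary facts: two points lie on at most one line, and
a distribution that is not a point mass has mass on both sides of its mean. The same tools give a
deterministic $O(n\log\log n)$-query algorithm, also for weighted graphs.
\end{abstract}

\section{Introduction}

How many questions must one ask about a hidden graph to see how it is connected? We study this in
the cut-query model. There is a known set $V$ of $n$ vertices, and each pair of vertices has an
unknown real weight $w(u,v)\ge 0$. The pairs of positive weight are the edges of an undirected
graph $G$. For $S\subseteq V$, the query $\CUT(S)$ reveals the total weight between $S$ and
$V\setminus S$. The task is to output a \emph{maximal spanning forest}, that is, a spanning tree
of every connected component of $G$.

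Binary search does this with $O(n\log n)$ queries~\cite{Harvey}. For unweighted graphs, Apers et
al.~\cite{Apers} removed the logarithm using randomization. Weights make the problem harder,
because a cut value no longer tells us how many neighbors a vertex has. After an intermediate
bound in~\cite{CL23}, Liao and Chakrabarty~\cite{LC} settled the weighted case. Our purpose is to
give a simpler proof of their theorem.

\begin{theorem}[Liao and Chakrabarty]\label{thm:main}
A maximal spanning forest of an $n$-vertex undirected graph with arbitrary non-negative weights
can be found by a polynomial time Las Vegas algorithm whose expected number of $\CUT$ queries
is $O(n)$.
\end{theorem}

By a lower bound of Auza and Lee~\cite{AL}, no zero-error algorithm does asymptotically better.
Liao and Chakrabarty also give a deterministic $O(n\log n/\log\log n)$-query algorithm for
unweighted graphs. As a by-product, we improve that bound and allow weights.

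\begin{theorem}\label{thm:det}
In the setting of Theorem~\ref{thm:main}, a deterministic polynomial time algorithm finds a
maximal spanning forest with $O(n\log\log n)$ $\CUT$ queries.
\end{theorem}

\paragraph{Perspective.}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{LC}. It saves
the factor $\log n$ inside a black box: Choi's randomized algorithm~\cite{Choi}, which
reconstructs a weighted graph with $m$ edges from $O(m\log n/\log m)$ queries. To use it, one must
guess $m$, bound the number of sampled edges, add up costs of the form $m/\log m$, abort and
restart on a budget, and change algorithms once $n/\log n$ components remain. We need neither the
black box nor these steps. Sections~\ref{sec:prelim} and~\ref{sec:rand} contain the entire proof
of Theorem~\ref{thm:main}, and the only result they quote is Bertrand's postulate.

\subsection{Technical Contribution}

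As in~\cite{Apers,CL23,LC}, Bor\r{u}vka's algorithm reduces the task to a bipartite one. We have
red vertices $R$ and blue vertices $B$, and want a blue neighbor for a constant fraction of $R$,
at constant cost per red vertex. There are only $O(\log n)$ phases, so each can also afford an
\emph{additive} overhead of $n^{1-\Omega(1)}$ queries. This slack is what makes an elementary
solution possible. Let $q$ be a prime of size roughly $n^{1/5}$. We take four steps, ignoring
here an overhead of $O(q^4)$.

\begin{enumerate}
\item Cut queries give sums with coefficients $0$ and $1$. Using lines in the plane
$\mathbb F_q^2$, we obtain sums with coefficients up to $q$, at two queries each.
\item Such sums give centers of mass. By splitting repeatedly at the center of mass, we list the
$s$ red vertices adjacent to a given blue set in $O(s+|R|/q)$ queries.
\item We can afford to do this for $q$ blue sets. So for any labeling of $B$ with $q$ labels, all
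red vertices learn the largest label among their neighbors in $O(|R|)$ queries.
\item Give each blue vertex a five-digit name and a random level. With constant probability, a
red vertex has a unique neighbor of highest level. Five labelings then spell out its name.
\end{enumerate}

\subsection{Related Works}

The outer loop of our algorithm, with its representatives and random red/blue coloring, is taken
from~\cite{Apers,CL23,LC}. From~\cite{LC} we also take the idea of scanning blue sets from sparse
samples to dense ones and discarding a red vertex at its first hit, which avoids estimating
degrees. Isolating an element by geometric subsampling and then reading its index is standard;
see~\cite{VV}, and~\cite{AGM,ACK} for uses in graph connectivity.

Section~\ref{sec:prelim} belongs to the subject of coin weighing. Combining $0/1$ weighings into
weighings with large coefficients goes back to Lindstr\"om~\cite{Lind} and Cantor and
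Mills~\cite{CM}, and lines over a finite field are a classical design in group testing~\cite{KS}.
We have not seen them put together as in Lemma~\ref{lem:lines}. Locating a lone non-zero
coordinate by a ratio of two sums is folklore in sparse recovery (see~\cite{IPW} for a robust
version), and splitting at the mean appears in Pfitzmann's collision resolution method for
anonymous broadcast (see~\cite{Waidner}). Choi~\cite{Choi} recovers $s$-sparse vectors of length
$N$ with $O(s\log N/\log s)$ randomized queries. Our Lemma~\ref{lem:support} is weaker for small
$s$, but is deterministic. For deterministic reconstruction of graphs, see~\cite{GK,BM}.

More recently, Chakrabarty and Liao~\cite{CL26} used Theorem~\ref{thm:main} as a subroutine for
hypergraph connectivity. The deterministic minimum cut algorithms of Kenneth-Mordoch~\cite{KM}
and Lee~\cite{Lee} find their spanning forests by binary search.

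\section{Preliminaries and Subroutines}\label{sec:prelim}

We assume $n\ge4$ and write $[q]=\{1,\dots,q\}$. Bertrand's postulate says that $[z,2z]$ contains
a prime for every real $z\ge1$. Arithmetic on oracle answers is exact and has unit cost. (If the
weights are rational, all numbers we compute have polynomial bit length.) For disjoint
$A,B\subseteq V$, let $\CROSS(A,B)$ be the total weight between $A$ and $B$. As weights are
non-negative, it is positive exactly when an edge joins $A$ to $B$.

\begin{proposition}\label{prop:cross}
The value $\CROSS(A,B)$ is determined by three $\CUT$ queries.
\end{proposition}
\begin{proof}
Counting the contribution of each edge gives $\CUT(A)+\CUT(B)=\CUT(A\cup B)+2\,\CROSS(A,B)$.
\end{proof}

From now on, a \emph{query} is a $\CROSS$ query. For the rest of this section, fix a prime $q$
and disjoint sets $R,T\subseteq V$. For $r\in R$ put $x_r=\CROSS(\{r\},T)\ge0$. For any
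$S\subseteq R$, the sum $x(S):=\sum_{r\in S}x_r=\CROSS(S,T)$ costs one query. We first show that
sums with larger coefficients are almost as cheap, if many are wanted at once.

\begin{lemma}\label{lem:lines}
Given $c:R\to[q]$ and $k$ pairwise disjoint subsets of $R$, we can compute
$M(I):=\sum_{r\in I}c(r)\,x_r$ for all of these subsets $I$ with at most $2k+q^2$ queries in total.
\end{lemma}
\begin{proof}
It is enough to handle $k\le q^2$ sets with $k+q^2$ queries. Working in batches then costs
$k+q^2\lceil k/q^2\rceil\le 2k+q^2$ in general.

Place the sets at distinct points of the plane $\mathbb F_q^2$. Let $I_p$ be the set at the point
$p$, with $I_p=\emptyset$ if $p$ is unused. Consider the $q^2$ non-vertical lines, and represent
their slopes by the integers $1,\dots,q$. For each such line $\ell$, query $x(S_\ell)$, where
\[
S_\ell=\bigcup_{p\in\ell}\ \{r\in I_p:\ c(r)\ge \mathrm{slope}(\ell)\}.
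\]
Fix a point $p$ and look at the sets $S_\ell$ with $\ell\ni p$. There is one for each slope, so
an element $r\in I_p$ belongs to exactly $c(r)$ of them. Any other element belongs to at most one
of them, because two distinct points lie on at most one line. Hence
\[
M(I_p)=\sum_{\ell\ni p}x(S_\ell)\;-\;x\Big(\Big(\bigcup_{\ell\ni p}S_\ell\Big)\setminus I_p\Big).
\]
The last term costs one more query for each of the $k$ sets.
\end{proof}

Next we find the support of $x$, which is the set of vertices of $R$ with a neighbor in $T$.

\begin{lemma}\label{lem:support}
The support of $x$ can be found deterministically with at most $6s+\lceil |R|/q\rceil+q^3$
queries, where $s$ is its (unknown) size.
\end{lemma}
\begin{proof}
Divide $R$ into $\lceil|R|/q\rceil$ groups of size at most $q$, and let $c(r)\in[q]$ be the
position of $r$ in its group. Query the sum of each group, and call the groups with positive sum
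\emph{live}. We maintain that the live sets are disjoint, that each lies within one group and has
a known positive sum, and that together they contain every support element not yet reported.

Proceed in rounds until no set is live. In a round, apply Lemma~\ref{lem:lines} to all the live
sets. For each live $I$, this gives its center of mass $\mu=M(I)/x(I)$, which satisfies
\begin{equation}\label{eq:mean}
\sum_{r\in I}(\mu-c(r))\,x_r=0 .
\end{equation}
Let $I^+=\{r\in I: c(r)>\mu\}$ and query $x(I^+)$.
\begin{itemize}
\item If $x(I^+)=0$, no term of~\eqref{eq:mean} is negative, so every term is zero. Thus the only
support element in $I$ is the one with $c(r)=\mu$. Report it and discard $I$.
\item If $x(I^+)>0$, some term of~\eqref{eq:mean} is negative, so another is positive. Thus
$x(I\setminus I^+)=x(I)-x(I^+)$ is positive too. Replace $I$ by $I^+$ and $I\setminus I^+$.
\end{itemize}
A round with $k$ live sets costs at most $3k+q^2$ queries. Sets shrink when they split, so there
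are at most $q$ rounds. The sets that are ever live form a forest with $s$ leaves in which every
internal node has two children. So there are at most $2s$ of them, and each is live for one round.
The rounds therefore cost at most $6s+q^3$ queries together.
\end{proof}

\section{A Zero Error Algorithm with $O(n)$ Queries}\label{sec:rand}

Section~\ref{sec:bip} solves the bipartite problem, and Section~\ref{sec:full} uses the solution
to merge components.

\subsection{The Main Idea: Spelling out the name of a neighbor}\label{sec:bip}

\begin{lemma}\label{lem:max}
Let $q$ be a prime and let $R,B\subseteq V$ be disjoint. Suppose the vertices of $B$ carry labels
from a totally ordered set of size at most $q$. With at most $7|R|+2q^4$ queries we can
deterministically find, for every $r\in R$, the largest label of a neighbor of $r$ in $B$, or
learn that $r$ has no such neighbor.
\end{lemma}
\begin{proof}
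Go through the labels from largest to smallest. For each label, apply Lemma~\ref{lem:support}
with $T$ the set of vertices carrying it. Assign the label to the vertices reported, and delete
them from $R$. No vertex is reported twice, so the cost is at most
$6|R|+q(|R|/q+1+q^3)\le 7|R|+2q^4$.
\end{proof}

For the rest of Section~\ref{sec:rand}, let $D=\lceil n^{1/5}\rceil$ and
$L=\lceil\log_2 n\rceil+1$, and fix a prime $q$ with $D(L+1)\le q\le 2D(L+1)$. Thus
$q^4=O(n^{4/5}\log^4 n)$. Give each vertex $b$ a distinct \emph{name} $(b_1,\dots,b_5)\in[D]^5$.

\begin{algorithm}[ht]
\caption{$\FN(R,B)$}\label{alg:fn}
\begin{algorithmic}[1]
\Require Disjoint sets $R,B\subseteq V$.
\Ensure Edges of $G$ between $R$ and $B$, at most one at each $r\in R$.
\State For each $b\in B$ toss $L$ fair coins. The \emph{level} $h(b)\in\{0,\dots,L\}$ is the
length of the initial run of heads.
\For{$j=1,\dots,5$}
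  \State Apply Lemma~\ref{lem:max} with the labels $(h(b),b_j)$, ordered lexicographically.
\EndFor
\For{each $r\in R$ with a neighbor in $B$}
  \State Form a string from the second entries of the five labels found for $r$.
  \State If it names a vertex $b\in B$ and $\CROSS(\{r\},\{b\})>0$, output $(r,b)$.\label{line:check}
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:fn}
Algorithm~\ref{alg:fn} makes at most $36|R|+10q^4$ queries and outputs only edges of $G$. Each
$r\in R$ with a neighbor in $B$ receives an edge with probability at least $1/8$.
\end{lemma}
\begin{proof}
Each of the five labelings uses at most $D(L+1)\le q$ labels, so Lemma~\ref{lem:max} applies.
Line~\ref{line:check} verifies every output edge, using at most $|R|$ more queries. This proves
the first sentence.

Suppose $r$ has $d\ge1$ neighbors in $B$. Let $i=\lceil\log_2 d\rceil+1\le L$ and $\rho=2^{-i}$,
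so that $1/4\le d\rho\le 1/2$. Each neighbor has level at least $i$ with probability $\rho$,
independently. So exactly one neighbor $b$ does with probability
\[
d\rho(1-\rho)^{d-1}\ \ge\ d\rho\,(1-d\rho)\ \ge\ \tfrac14\cdot\tfrac12 .
\]
In that event $b$ has the largest label among the neighbors of $r$ in all five labelings. The
string formed for $r$ is then the name of $b$, and $(r,b)$ is output.
\end{proof}

\subsection{Full Algorithm: Merging the components}\label{sec:full}

Algorithm~\ref{alg:sf} grows a forest $F$. A \emph{component} means a component of $(V,F)$, and
it is \emph{open} if some edge of $G$ leaves it. A \emph{phase} is one pass through the loop.

\begin{algorithm}[ht]
\caption{$\mathsf{GrowForest}$}\label{alg:sf}
\begin{algorithmic}[1]
\Require Query access to $G$.
\Ensure A maximal spanning forest of $G$.
\State $F\gets\emptyset$. All vertices are unmarked.
\Loop
  \State In each component $C$, query $\CROSS(\{v\},V\setminus C)$ for the unmarked $v\in C$ in
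  turn. If the answer is $0$, mark $v$. Otherwise make $v$ the \emph{representative} of $C$ for
  this phase, and move on to the next component.\label{line:rep}
  \State If there is no representative, \Return $F$.
  \State Color each component red or blue, uniformly and independently.\label{line:color}
  \State Let $R$ be the set of red representatives and $B$ the set of all blue vertices.
  \State $F\gets F\cup\FN(R,B)$.\label{line:add}
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Correctness.} A marked vertex has all its neighbors in its own component, and this stays
true as components grow. So line~\ref{line:rep} finds a representative for exactly the open
components. Every edge added in a phase joins an open red component to an open blue one, and each
red component receives at most one. On the components, these edges therefore form disjoint stars.
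Hence $F$ remains a forest of $G$, and the number of open components falls by at least the number
of edges added. The algorithm returns only when no component is open, and then $F$ is a maximal
spanning forest.

\smallskip\noindent\textbf{Progress.} Let $t_i$ be the number of open components after $i$
phases, with $t_i=0$ after termination. Condition on the first $i$ phases. Fix a representative in
the next phase, and one of its neighbors outside its component. With probability $1/4$ the
representative is red and the neighbor is blue. By Lemma~\ref{lem:fn}, the representative thus
receives an edge with probability at least $1/32$. It follows that
$\Ex[t_{i+1}]\le\frac{31}{32}\Ex[t_i]$, and so $\Ex[t_i]\le n(31/32)^i$. If $P$ denotes the number
of calls to $\FN$, then
\[
\sum_{i\ge0}\Ex[t_i]\le 32n
\qquad\text{and}\qquad
\Ex[P]=\sum_{i\ge0}\Pr[t_i\ge1]\le\sum_{i\ge0}\min\{1,\,n(31/32)^i\}=O(\log n).
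\]

\smallskip\noindent\textbf{Cost.} A vertex is marked at most once, so at most $n$ queries in
line~\ref{line:rep} are answered $0$ over the whole run. Apart from these, a phase with $t\ge1$
open components makes $t$ queries in line~\ref{line:rep} and at most $36t+10q^4$ in
line~\ref{line:add}. The expected number of queries is therefore at most
\[
n+37\cdot32\,n+10q^4\,\Ex[P]\;=\;O(n)+O(n^{4/5}\log^5 n)\;=\;O(n),
\]
and each costs three $\CUT$ queries. Every phase takes polynomial time, so the expected running
time is polynomial.
\end{proof}

\noindent\textbf{Remark.} \emph{The running time can be made polynomial in the worst case. If the
algorithm is unfinished after $\lceil 64\ln n\rceil$ phases, query all pairs of vertices. This
happens with probability at most $n(31/32)^{64\ln n}\le1/n$, so it adds $O(n)$ expected queries.}

\section{A Deterministic Algorithm for Weighted Graphs}

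This section proves Theorem~\ref{thm:det} and is not needed for Theorem~\ref{thm:main}. Coins were
used for the levels and for the colors, and we remove them in that order.

\subsection{Find Neighbors by Refining Blocks}

\begin{lemma}\label{lem:detnbr}
Let $R,B\subseteq V$ be disjoint, let $t=|R|\ge1$, and suppose every $r\in R$ has a neighbor in
$B$. We can deterministically find one such neighbor for every $r$ with
$O(t\log\log n+\sqrt{nt})$ queries.
\end{lemma}
\begin{proof}
We keep a partition of $B$ into $k$ possibly empty blocks of size at most $\lceil n/k\rceil$, with
each $r\in R$ assigned to a block that contains one of its neighbors. Initially $k=1$.

While $t/k>2$, do the following. Choose a prime $q$ between $(t/k)^{1/4}$ and $2(t/k)^{1/4}$. Cut
each block into $q$ pieces of size at most $\lceil n/(kq)\rceil$, and label its vertices by their
pieces. Apply Lemma~\ref{lem:max} to each block and the vertices assigned to it. This assigns
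every $r$ to a piece containing a neighbor, and the $kq$ pieces become the new blocks.

One step costs at most $7t+2kq^4\le39t$ queries and lowers $t/k$ to at most $(t/k)^{3/4}$. So the
loop ends after $O(\log\log n)$ steps. Blocks then have size at most $\lceil 2n/t\rceil$, and each
$r$ finds a neighbor in its block by binary search with $O(\log(2n/t))=O(\sqrt{n/t})$ queries.
\end{proof}

\subsection{Color the Components Greedily}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We change lines~\ref{line:color}--\ref{line:add} of Algorithm~\ref{alg:sf}. List the $t$ open
components in any order. Each representative has a neighbor in an earlier or a later one. Call it
\emph{good} if it has a neighbor in an earlier one, which takes one query to test. After reversing
the list and testing again if necessary, at least $t/2$ representatives are good.

Color the listed components in order, with one query each. A component is red if its
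representative has a neighbor in an earlier blue component, and blue otherwise. Every good
representative now has a neighbor of the opposite color. After swapping the colors if necessary,
at least $t/4$ good representatives are red. Apply Lemma~\ref{lem:detnbr} to these and the set of
blue vertices, and add the resulting edges to $F$.

Correctness follows as before, and now $t_i\le(3/4)^i n$. The algorithm takes polynomial time, and
its number of queries is at most $n+\sum_{i\ge0}O(t_i\log\log n+\sqrt{nt_i})=O(n\log\log n)$.
\end{proof}

\section{Conclusion}

The optimal zero-error bound for weighted spanning forests does not require graph reconstruction.
It suffices that many vertices can each learn the largest label among their neighbors at constant
amortized cost, even with polynomially many labels (Lemma~\ref{lem:max}). With random levels, five
uses of this lemma make a Bor\r{u}vka phase. Without them we needed $O(\log\log n)$ refinement
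steps, and we do not know whether $O(n)$ queries suffice deterministically.

\end{document}
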